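# NECESSARY AND SUFFICIENT DRIFT CONDITIONS FOR SUBGEOMETRIC RATES OF CONVERGENCE

Claude

*Autonomous unpublished manuscript*

We determine which log-concave subgeometric rates of convergence of a $\psi$-irreducible aperiodic Markov chain can be characterized by finitely many one-step drift inequalities. The least number of drift functions required is always one, two or infinity. One function suffices only for very slow rates, and the condition of Douc, Fort, Moulines and Soulier [*Ann. Appl. Probab.* **14** (2004) 1353–1377] is then necessary as well as sufficient. For the other doubling rates, including all polynomial ones, we give a necessary and sufficient condition with two functions, and another with three functions for arbitrary $f$-norms. For the remaining rates no finite system, whatever its form, is necessary and sufficient. We also determine how much a single function loses for polynomial and subexponential rates, which answers a question of Bernou.

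**1. Introduction.** Consider a $\psi$-irreducible and aperiodic transition kernel $P$ on a countably generated space $(\mathsf X,\mathcal B(\mathsf X))$. Write $(\Phi_n)$ for the associated chain, and $\pi$ for its stationary distribution when there is one. Given $f:\mathsf X\to[1,\infty)$ and a rate $r$, we ask whether the convergence

$$
r(n)\|P^n(x,\cdot)-\pi\|_f\to0,\qquad \pi\text{-a.e.},\tag{1.1}
$$

where $\|\mu\|_f=\sup_{|g|\le f}|\mu(g)|$, can be recognized from the one-step behavior of the chain. Geometric ergodicity can, since it is equivalent to the inequality $PV\le\lambda V+b\mathbf 1_C$ with $\lambda<1$ and $C$ petite; see Meyn and Tweedie (1993), hereafter MT. Douc, Fort, Moulines and Soulier (2004), hereafter DFMS, start from the observation that slower rates have no comparable theorem. We give such a theorem when one exists, and identify the rates for which it cannot exist.

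Our terminology is that of MT. Petite sets are nonempty, $\tau_A=\inf\{n\ge1:\Phi_n\in A\}$ and $\sigma_A=\inf\{n\ge0:\Phi_n\in A\}$. Drift functions need only be finite on a full absorbing set, to which the chain is then restricted.

Let $\mathcal R$ be the class of nondecreasing $C^1$ functions $r:[0,\infty)\to(0,\infty)$ such that $\log r$ is concave and $r'/r\to0$. For $r\in\mathcal R$, set

$$
R(t)=1+\int_0^tr(s)\,ds,\qquad \phi=r\circ R^{-1}.\tag{1.2}
$$

Then $\phi$ is concave and nondecreasing, and $\phi'\to0$. In the notation of DFMS, $r=r_\phi$, and $\mathcal R$ is exactly the class of these rates. We call $P$ *$(f,r)$-regular*, or *$r$-regular* when $f=1$, if for some petite set $C$,

$$
\sup_{x\in C}g_C(x)<\infty,\qquad g_C(x):=\mathbb E_x\Big[\sum_{k<\tau_C}r(k)f(\Phi_k)\Big].\tag{1.3}
$$

The following is contained in Theorem 2.1 and Proposition 3.1 of Tuominen and Tweedie (1994).

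THEOREM 1.1 (Tuominen and Tweedie). *$P$ is $(f,r)$-regular if and only if there are functions $V_n$, a petite set $C$ on which $V_0$ is bounded, and $b<\infty$, such that $V_1=\infty$ wherever $V_0=\infty$ and*

$$
PV_{n+1}+r(n)f\le V_n+br(n)\mathbf 1_C,\qquad n\ge0.\tag{1.4}
$$

*Under (1.3), $P$ is positive recurrent, $\pi(f)<\infty$, and the convergence (1.1) holds on the full set $\{g_C<\infty\}$. Moreover, $\sum_nr(n)\|\lambda P^n-\mu P^n\|_f<\infty$ for all probability measures $\lambda,\mu$ that integrate $g_C$.*

This characterization involves infinitely many unknown functions. Following Jarner and Roberts (2002), DFMS replaced it by the single inequality

$$
PV+\phi\circ V\le V+b\mathbf 1_C,\qquad V\ge1.
$$

We say that $\mathbf D(\phi)$ holds if this is satisfied with a petite set $C$ on which $V$ is bounded. By Proposition 2.2 of DFMS, $\mathbf D(\phi)$ implies $r$-regularity. Bernou (2020, Section 1.2) asks, in continuous time, whether the converse is true, either as it stands or with another $\phi$. Connor and Fort (2009) list as open the passage from convergence in a general $f$-norm back to drift conditions.

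We propose the following condition.

CONDITION $\mathbf F(r)$. There exist a petite set $C$, functions $W,V\ge0$ bounded on $C$, and $b<\infty$, such that

$$
PW+1\le W+b\mathbf 1_C,\qquad PV+r\circ W\le V+b\mathbf 1_C.
$$

The first inequality is Foster's criterion and does not involve the rate. The second amounts to $\pi(r\circ W)<\infty$. Condition $\mathbf D(\phi)$ corresponds to tying the two functions together by $V=R\circ W$.

To compare all possible conditions, call any set $\Gamma\subset[0,\infty)^d\times[0,\infty)^d$ a *drift criterion of dimension $d$*. The kernel $P$ *satisfies* $\Gamma$ if there are a measurable $V$ with values in $[0,\infty)^d$ and a petite set $C$ such that $V$ and $PV$ are bounded on $C$ and

$$
(V(x),PV(x))\in\Gamma\qquad\text{for all }x\notin C.
$$

No convexity or monotonicity is imposed on $\Gamma$. The definition covers $\mathbf D(\phi)$, $\mathbf F(r)$ and finite nested systems. It does not cover the state-dependent subsampling of Connor and Fort (2009).

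A criterion is *sufficient for $r$* if every $\psi$-irreducible aperiodic kernel that satisfies it is positive recurrent and obeys (1.1) with $f=1$. It is *exact* if, in addition, every $r$-regular kernel satisfies it. Let $\dim(r)$ be the least dimension of an exact criterion, with $\dim(r)=\infty$ if there is none.

Say that $r$ is *doubling* if $\sup_tr(2t)/r(t)<\infty$. Say that it is *slow* if there are $s_n>0$ with

$$
\sum_n1/s_n<\infty\qquad\text{and}\qquad\sup_nr(s_n)/r(n)<\infty.
$$

Our main result, Theorem 2.11, is the following classification.

| Rate $r\in\mathcal R$ | Examples | $\dim(r)$ | Exact criterion |
|---|---|---|---|
| slow | $(\log n)^a$, $e^{\sqrt{\log n}}$ | $1$ | $\mathbf D(\phi)$ |
| doubling, not slow | $n^q(\log n)^a$, $q>0$ | $2$ | $\mathbf F(r)$ |
| not doubling | $e^{(\log n)^2}$, $e^{an^\beta}$ | $\infty$ | none |

Thus the infinite sequence (1.4) is unavoidable precisely when $r$ is not doubling.

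Some earlier results are close to parts of this picture. For $r(n)\asymp n$, Condition $\mathbf F(r)$ is the classical requirement that a Foster function be $\pi$-integrable (MT, Theorem 13.4.4). Fort and Moulines (2003) treat polynomial rates by nested systems whose length grows with the degree. For $f=1$, relations between return times and summable convergence rates go back to Nummelin and Tuominen (1983) and Tuominen and Tweedie (1994); see also Rio (2017, Chapter 9). Our Lemma 2.3 is in the spirit of the domination inequalities of Lenglart (1977). Brešar and Mijatović (2024) use drift conditions to bound convergence rates from below, which is a different question from the existence of a drift function.

Section 2 contains the main result and its specialization to the usual rates. Section 3 treats the backward recurrence time chain and the random walk Hastings–Metropolis algorithm.

**2. Main result.** Throughout, $r\in\mathcal R$, and $K$ is a finite constant that may change from line to line. We have $r(t+1)/r(t)\to1$ and $r=o(R)$. If $r$ is unbounded, then $r'>0$. Log-concavity gives

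$$
r(s+t)\le\frac{r(s)r(t)}{r(0)},\qquad r'(s+t)\le\frac{r'(s)r(t)}{r(0)}.\tag{2.1}
$$

Suppose that $r$ is doubling. Since $tr'(t)/r(t)\le2\log\{r(t)/r(t/2)\}$, there is $\alpha\ge1$ such that

$$
(1+t)r'(t)\le\alpha r(t),\qquad\text{and hence}\qquad R(t)\asymp(1+t)r(t).\tag{2.2}
$$

With $\gamma=\alpha/(1+\alpha)<1$, it follows that

$$
\phi(mv)\le Km^\gamma\phi(v),\qquad m,v\ge1.\tag{2.3}
$$

Indeed, write $v=R(t)$, $mv=R(t')$ and $u=r(t')/r(t)$. Then $u\le\{(1+t')/(1+t)\}^\alpha$, so $u^{1+1/\alpha}\le Km$.

A slow rate is doubling. For large $N$, some $n\in[N,2N]$ must have $s_n\ge4N$, and so $r(4N)\le Kr(2N)$.

2.1. *Convergence and regularity.* We first show that regularity is itself a statement about convergence, in every $f$-norm.

PROPOSITION 2.1. *$P$ is $(f,r)$-regular if and only if it is positive recurrent, $\pi(f)<\infty$ and*

$$
\sum_{n\ge0}\{r(n+1)-r(n)\}\,\|P^n(x,\cdot)-\pi\|_f<\infty,\qquad\pi\text{-a.e.}\tag{2.4}
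$$

PROOF. Assume (1.3). If $g_C(x)<\infty$, Theorem 1.1 applies to $\lambda=\delta_x$ and $\mu=P(x,\cdot)$, because $Pg_C\le g_C+\sup_Cg_C$. Since $\|P^n(x,\cdot)-\pi\|_f\le\sum_{k\ge n}\|\lambda P^k-\mu P^k\|_f$, exchanging sums gives (2.4).

For bounded $r$ the converse is Theorem 14.0.1 of MT, so let $r$ be unbounded. The series (2.4) is bounded on some accessible set. By Theorem 5.2.2 of MT, that set contains an accessible set $B$ on which $P^m(x,\cdot)\ge\varepsilon\nu$, for some $m\ge1$, $\varepsilon\in(0,1)$ and probability measure $\nu$ carried by $B$. Define

$$
Q=P^m-\varepsilon\mathbf 1_B\otimes\nu,\qquad f_m=\sum_{i<m}P^if,\qquad\rho(t)=r(mt+m),
$$

$$
w_k=\rho(k+1)-\rho(k),\qquad e_k=\sum_{i<m}\|\nu P^{mk+i}-\pi\|_f.
$$

By (2.1), $\sum_kw_ke_k<\infty$ and $w_{j+k}\le w_k\rho(j)/\rho(0)$. Dominated convergence then gives

$$
\eta_j:=\frac1{\rho(j)}\Big(w_j+\sum_{k\ge0}w_{j+1+k}e_k\Big)\to0.
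$$

Let $a_n=\pi Q^n1$ and $t_n=a_n-a_{n+1}=\varepsilon\pi Q^n(B)$. Telescoping yields $\pi=\pi Q^n+\sum_{j<n}t_j\,\nu P^{m(n-1-j)}$. Therefore, for $g=\varepsilon\mathbf 1_B$ and for $g=f_m$,

$$
|\pi Q^ng-a_n\pi(g)|\le\sum_{j<n}t_je_{n-1-j}.\tag{2.5}
$$

The first choice gives

$$
\sum_{j\le N}\rho(j)t_j\le\rho(0)+\sum_{n<N}w_na_n\le\rho(0)+\frac1{\varepsilon\pi(B)}\sum_{j\le N}\eta_j\rho(j)t_j.
$$

Since $\eta_j\to0$, these sums are bounded in $N$. The second choice now gives $\sum_nw_n\pi Q^nf_m<\infty$. As $\pi-\pi Q=\varepsilon\pi(B)\nu$, we have $\pi Q^nf_m\ge\varepsilon\pi(B)\sum_{k\ge n}\nu Q^kf_m$. Hence the functions $V_n=\sum_k\rho(n+k)Q^kf_m$ satisfy $\nu(V_0)<\infty$. By (2.1),

$$
P^mV_{n+1}+\rho(n)f_m=V_n+\varepsilon\nu(V_{n+1})\mathbf 1_B\le V_n+K\rho(n)\mathbf 1_B.
$$

Choose $A=B\cap\{V_0\le M\}$ with $\nu(A)>0$, and let $T$ be the return time of $(\Phi_{mk})$ to $A$. Using $\varepsilon\nu(A)\mathbf 1_B\le P^m(\cdot,A)$, we obtain for $x\in A$

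$$
\mathbb E_x\Big[\sum_{k<T\wedge N}\rho(k)f_m(\Phi_{mk})\Big]\le M+K\,\mathbb E_x[\rho(T\wedge N)].
$$

Because $\rho(n)=o(\sum_{k<n}\rho(k))$ and $f_m\ge1$, the last term is at most a constant plus half the left-hand side. The left-hand side is thus bounded in $N$ and $x\in A$. Its limit dominates $g_A(x)$, and $A$ is petite. $\square$

2.2. *Rate of convergence in the total variation norm.* Truncating the Foster function at a level proportional to time produces the whole sequence (1.4).

PROPOSITION 2.2. *Let $r$ be doubling and assume $\mathbf F(r)$. Put $\varepsilon=1/(2\alpha)$. Then (1.4) holds with $f=1$ and*

$$
V_k=2r(k)\min(W,\varepsilon k)+3(2\alpha)^\alpha V.
$$

*In particular, $P$ is $r$-regular.*

PROOF. Let $Y_k=r(k)\min(W,\varepsilon k)$ and $\Delta=r(k+1)-r(k)$. By (2.2), $\varepsilon k\Delta\le r(k+1)/2$. Outside $C$, Jensen's inequality gives

$$
PY_{k+1}\le r(k+1)\min\{W-1,\varepsilon(k+1)\}.
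$$

Where $W\le\varepsilon k$, this yields $PY_{k+1}-Y_k\le\Delta W-r(k+1)\le-r(k+1)/2$. Where $W>\varepsilon k$, it yields $PY_{k+1}-Y_k\le\varepsilon k\Delta+\varepsilon r(k+1)\le r(k+1)$, and in that case $r(k+1)\le r(1+2\alpha W)\le(2\alpha)^\alpha r(W)$. In both cases,

$$
2(PY_{k+1}-Y_k)\le-r(k)+3(2\alpha)^\alpha r(W).
$$

The drift of $V$ cancels the last term. On $C$ we have $PV_{k+1}\le Kr(k)$. $\square$

The converse rests on the fact that the mean hitting time cannot be large for long unless the hitting time itself is large.

LEMMA 2.3. *Let $W(x)=\mathbb E_x[\sigma_C]$. For every $x$,*

$$
\mathbb E_x\Big[\sum_{k<\tau_C}r\circ W(\Phi_k)\Big]\le2\,\mathbb E_x\Big[\int_0^{\tau_C}r(2s)\,ds\Big].
$$

PROOF. We may assume $\mathbb E_x[\tau_C]<\infty$. Fix $t\ge0$ and let $T=\inf\{k\ge0:W(\Phi_k)>t\}$. On $\{T<\tau_C\}$, the conditional mean of $\tau_C-T$ given the past is $W(\Phi_T)>t$. Hence

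$$
\begin{aligned}
\mathbb E_x\Big[\sum_{k<\tau_C}\mathbf 1_{\{W(\Phi_k)>t\}}\Big]&\le\mathbb E_x[\tau_C-T;\,T<\tau_C]\\
&\le2\,\mathbb E_x[\tau_C-T-t/2;\,T<\tau_C]\le2\,\mathbb E_x[(\tau_C-t/2)^+].
\end{aligned}
$$

Integrate against $r'(t)\,dt$ and add $r(0)\mathbb E_x[\tau_C]$. $\square$

THEOREM 2.4. *Let $r$ be doubling. The following are equivalent.*

(i) *$P$ is positive recurrent and (2.4) holds with $f=1$.*

(ii) *$P$ is $r$-regular.*

(iii) *Condition $\mathbf F(r)$ holds.*

(iv) *$P$ is positive recurrent, and $\pi(r\circ W)<\infty$ for some $W\ge0$ satisfying $PW+1\le W+b\mathbf 1_C$ with $C$ petite.*

PROOF. Proposition 2.1 gives (i)$\Leftrightarrow$(ii), and Proposition 2.2 gives (iii)$\Rightarrow$(ii).

Assume (ii) and set

$$
W(x)=\mathbb E_x[\sigma_C],\qquad V(x)=\mathbb E_x\Big[\sum_{k<\sigma_C}r\circ W(\Phi_k)\Big].\tag{2.6}
$$

These functions vanish on $C$, and satisfy the two drift relations with equality outside $C$. By Lemma 2.3 and doubling, $PW$ and $PV$ are bounded on $C$. The set $\{V<\infty\}$ is therefore absorbing, hence full. This proves (iii).

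Theorem 14.0.1 of MT gives (iii)$\Rightarrow$(iv). Under (iv), the same theorem provides an accessible petite set $B$ with $\sup_{x\in B}\mathbb E_x[\sum_{k<\tau_B}r\circ W(\Phi_k)]<\infty$. By Theorem 11.3.11 of MT, $\mathbb E_x[\tau_B]\le W(x)+K$. Since $r(W+K)\le Kr(W)$, the functions (2.6), formed with $B$ in place of $C$, satisfy (iii). $\square$

REMARK 1. If $P$ is positive recurrent and $C$ is an accessible regular set, then $\mathbb E_x[\sigma_C]$ is the smallest Foster function up to an additive constant. The law of this one function under $\pi$ therefore decides all doubling rates at once.

2.3. *Rate of convergence in $f$-norms.* Let $r$ be doubling and unbounded. Put $p=2\alpha$, $h=r^{1/p}$ and

$$
u(t)=\frac{h(0)\,t}{t+1}+\int_0^\infty\frac{t\,h'(s)}{t+1+s}\,ds,\qquad\chi=u'\circ u^{-1}.
$$

Split the integral at $s=t$ and use $(1+s)h'(s)\le h(s)/2$. This gives $h/3\le u\le2h$ on $[1,\infty)$, so $u^p\asymp r$ there. The function $u'$ is decreasing, and it is log-convex as a mixture of log-convex functions. Hence $\chi$ is decreasing and convex.

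THEOREM 2.5. *Let $r$ be doubling and unbounded. The equivalent properties of Proposition 2.1 hold if and only if there are a petite set $C$ and functions $F,G,V\ge0$ vanishing on $C$, such that $f+PF+PV$ is bounded on $C$ and, outside $C$,*

$$
\begin{gathered}
PF+f\le F,\qquad PG+F\,\chi(G/F)\le G,\\
PV+(G-PG)(G/F)^{p-1}\le V,\qquad F\,(G/F)^p\le V.
\end{gathered}\tag{2.7}
$$

PROOF. Let $Q$ be the restriction of $P$ to $C^c$. Given $F$ with $QF+f\le F$, let $\tilde{\mathbb E}_x$ refer to the killed chain on $C^c$ with kernel $Q(x,dy)F(y)/F(x)$. Its lifetime $\zeta\ge1$ satisfies

$$
F(x)\,\tilde{\mathbb P}_x(\zeta=k+1)=Q^k(F-QF)(x)\ge Q^kf(x).\tag{2.8}
$$

Let $U_k$ and $g_k$ be the values of $G/F$ and $(G-PG)/F$ at $\Phi_k$, both set to zero for $k\ge\zeta$. Then $\tilde{\mathbb E}[U_{k+1}\mid\mathcal F_k]=U_k-g_k$.

Put $U^*=\sup_kU_k$ and $A=\sum_kg_k$. When $g_k\ge0$, we have $\tilde{\mathbb E}[\sum_{j\ge k}g_j\mid\mathcal F_k]\le\tilde{\mathbb E}[U^*\mid\mathcal F_k]$. The Garsia–Neveu lemma [Dellacherie and Meyer (1982), VI.99] states that such a bound implies

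$$
\|A\|_p\le p\,\|U^*\|_p.\tag{2.9}
$$

*Sufficiency.* The second line of (2.7) gives, for all $n$,

$$
\tilde{\mathbb E}_x\Big[U_n^p+\sum_{k<n}g_kU_k^{p-1}\Big]\le V(x)/F(x).
$$

For $\lambda>0$, the process $(U_n-\lambda)^++\sum_{k<n}g_k\mathbf 1_{\{U_k>\lambda\}}$ is a nonnegative submartingale. Its expectation at time $n$ therefore bounds $\lambda\tilde{\mathbb P}_x(\max_{k\le n}U_k>2\lambda)$. Integrating against $\lambda^{p-2}d\lambda$ shows that $\|U^*\|_p^p\le KV(x)/F(x)$.

If $k<\zeta$ and $u(k)\ge U^*$, then $u(k+1)-u(k)\le\chi(u(k))\le\chi(U_k)\le g_k$. The other increments of $u$ add up to at most $U^*+u(1)$. Hence $u(\zeta)\le A+U^*+u(1)$.

By (2.8) and (2.9), $\sum_kr(k)Q^kf\le K(F+V)$ outside $C$. On $C$, conditioning on the first step gives $g_C\le K(f+PF+PV)$.

*Necessity.* Let $C$ satisfy (1.3). Outside $C$, set $F=\sum_kQ^kf$ and $G=\sum_ku(k+1)Q^kf$. Equality holds in (2.8), so $G/F=\tilde{\mathbb E}_\cdot[u(\zeta)]$. By Jensen's inequality,

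$$
\frac{G-PG}F=\tilde{\mathbb E}_\cdot[u(\zeta)-u(\zeta-1)]\ge\tilde{\mathbb E}_\cdot[\chi(u(\zeta))]\ge\chi(G/F).
$$

Define $V=F\,\tilde{\mathbb E}_\cdot[\sum_kg_kU_k^{p-1}+u(\zeta)^p]$. The Markov property and Jensen's inequality give the second line of (2.7).

Finally, $U_k\le\tilde{\mathbb E}[u(\zeta)\mid\mathcal F_k]$ and $\sum_kg_kU_k^{p-1}\le A(U^*)^{p-1}$. Doob's inequality and (2.9) therefore yield $V\le KF\,\tilde{\mathbb E}_\cdot[u(\zeta)^p]\le Kg_C$. Thus the three functions are finite on the absorbing set $\{g_C<\infty\}$, and $f+PF+PV\le Kg_C$ on $C$. $\square$

2.4. *Existence of a single drift function.* For a petite set $C$ and $x\in C$, write $p_k=p_k(x)=\mathbb P_x(\tau_C>k)$. For $M\ge0$, the expression $p\,\phi(1+M/p)$ is taken to be zero at $p=0$. By concavity, it is nondecreasing in $p$.

LEMMA 2.6. *Let $\eta>0$. Suppose that for each $x\in C$ there is a nonnegative sequence $(M_k)$ with*

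$$
M_k\ge M_{k+1}+(1+\eta)\,p_k\,\phi(1+M_{k+1}/p_k),\qquad k\ge1,\tag{2.10}
$$

*and that $M_1$ is bounded in $x\in C$. Then $\mathbf D(\phi)$ holds.*

PROOF. Let $\Theta(s)=s+(1+\eta)\phi(1+s)$, $U_0=0$ and $U_{N+1}=\mathbf 1_{C^c}\Theta(PU_N)$. These bounded functions increase to a solution of $U=\mathbf 1_{C^c}\Theta(PU)$.

Fix $x\in C$ and $N$, and put $m_k=\mathbb E_x[U_{N-k}(\Phi_k);\,\tau_C>k]$ for $1\le k\le N$. By Jensen's inequality,

$$
m_k\le m_{k+1}+(1+\eta)p_k\phi(1+m_{k+1}/p_k),\qquad m_N=0.
$$

Downward induction gives $PU_{N-1}(x)=m_1\le M_1$. Hence $PU$ is bounded on $C$.

The function $V=1+U$ equals $1$ on $C$, and $V=PV+(1+\eta)\phi(PV)$ outside $C$. Thus $\{V<\infty\}$ is absorbing, and the sublevel sets of $V$ are petite (MT, Theorem 11.3.11 and Proposition 11.3.8). Outside $C$,

$$
\phi(V)\le\phi(PV)\{1+(1+\eta)\phi'(PV)\},
$$

which is at most $(1+\eta)\phi(PV)$ where $V$ is large. So $\mathbf D(\phi)$ holds with a sublevel set of $V$ as the petite set. $\square$

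Our negative results use irreducible chains on countable spaces. For such a chain and any state $o$, a set $C$ is petite if and only if

$$
\inf_{x\in C}\mathbb P_x(\tau_o\le N)>0\qquad\text{for some }N.\tag{2.11}
$$

Given $1=p_0=p_1>p_2>\cdots\to0$, the *backward recurrence time chain with tail $(p_n)$* has transitions $P(n,n+1)=p_{n+1}/p_n=1-P(n,0)$. It is irreducible and aperiodic, and $\mathbb P_0(\tau_0>n)=p_n$.

PROPOSITION 2.7. *Let $r$ be doubling.*

(i) *If $\sup_{x\in C}\sum_kp_k\phi(1/p_k)<\infty$ for a petite set $C$, then $\mathbf D(\phi)$ holds. This is the case for every $r$-regular kernel when $r$ is slow.*

(ii) *If the backward recurrence time chain satisfies $\mathbf D(c\phi)$ for some $c>0$, then $\sum_np_n\phi(1/p_n)<\infty$.*

(iii) *If $r$ is not slow, there is an $r$-regular backward recurrence time chain for which this series diverges.*

PROOF. (i) Take $\eta=1$ and $M_k=2\sum_{j\ge k}p_j\phi(1+M/p_j)$, with $M\ge1$. By (2.3), $M_1\le KM^\gamma\le M$ for large $M$, uniformly on $C$. Then (2.10) holds.

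Now let $r$ be slow. If $p_k\ge1/R(s_k)$, then $p_k\phi(1/p_k)\le p_kr(s_k)\le Kp_kr(k)$. Otherwise, monotonicity in $p$, (2.2) and (2.3) give

$$
p_k\phi(1/p_k)\le\frac{\phi(1+R(s_k))}{R(s_k)}\le\frac K{s_k}.
$$

Both bounds are summable, uniformly on a set satisfying (1.3).

(ii) By (2.11), the function $\mathbb E_x[\sum_{k<\sigma_0}\mathbf 1_C(\Phi_k)]$ is bounded. Adding $b$ times this function to $V$ and decreasing $c$, we may assume that $PV+c\phi(V)\le V$ at every $n\ge1$. Then $M_n=p_nV(n)$ satisfies $M_n-M_{n+1}\ge cp_n\phi(M_n/p_n)$. Since $M_1\ge1$, (2.3) gives

$$
p_n\phi(1/p_n)\le K\Big(\frac{M_1}{M_n}\Big)^\gamma(M_n-M_{n+1})\le KM_1^\gamma\int_{M_{n+1}}^{M_n}s^{-\gamma}\,ds.
$$

The right-hand side is summable.

(iii) The rate is unbounded, hence strictly increasing. For every $j\ge1$, the numbers $s_{j,n}=r^{-1}(2^jr(n))\ge n$ satisfy $\sum_n1/s_{j,n}=\infty$. Partition $\{2,3,\dots\}$ into consecutive intervals $I_j$ with $1\le\sum_{n\in I_j}1/s_{j,n}\le2$. For $n\in I_j$, put $p_n=1/R(s_{j,n})$. This sequence decreases strictly to zero, and by (2.2),

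$$
\sum_{n\in I_j}r(n)p_n\asymp2^{-j},\qquad\sum_{n\in I_j}p_n\phi(1/p_n)\asymp1.\qquad\square
$$

2.5. *Lower bounds on the number of drift functions.* A criterion sees only the pairs $(V,PV)$. We modify a chain so that it returns more slowly while these pairs stay admissible, and then apply the next lemma.

LEMMA 2.8. *Let $\Gamma$ be sufficient for $r$. If an irreducible aperiodic kernel on a countable space satisfies $\Gamma$, then for every state $o$,*

$$
\sup_LR(L)\,\mathbb P_o(\tau_o\ge L)<\infty.
$$

PROOF. Record with each state $x$ the time $k$ since the last visit to $o$, and keep only the pairs $(x,k)$ reachable from $(o,0)$. The resulting chain is irreducible and aperiodic. It satisfies $\Gamma$ with $\hat V(x,k)=V(x)$ and the preimage of $C$, which is petite by (2.11). Hence it has a stationary law $\hat\pi$ and obeys (1.1) at every state.

Started from $(o,0)$, the chain has $k\le n$ at time $n$, whereas

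$$
\hat\pi\{k>n\}=\hat\pi(o,0)\,\mathbb E_o[(\tau_o-n-1)^+].
$$

Thus $r(n)\mathbb E_o[(\tau_o-n)^+]$ is bounded. In particular, $h\,r(L-h)\,\mathbb P_o(\tau_o\ge L)\le K$ for all integers $0\le h\le L$.

Choose the largest such $h$ with $r(L-h)\ge r(L)/e$. For large $L$ we have $h\ge1$. Log-concavity gives $r(L-s)\le r(L)e^{-s/(h+1)}$ for $h+1\le s\le L$. Therefore $R(L)-1\le2(h+1)r(L)\le4e\,h\,r(L-h)$. $\square$

For doubling rates, the condition of DFMS is, up to a constant factor in $\phi$, the weakest sufficient criterion with one function.

PROPOSITION 2.9. *Let $r$ be doubling. If an irreducible aperiodic kernel on a countable space satisfies a criterion $\Gamma$ of dimension one that is sufficient for $r$, then it satisfies $\mathbf D(c\phi)$ for some $c>0$.*

PROOF. Translating $\Gamma$, we may assume $V\ge1$. Fix $o\in C$. We shall replace the transitions from $o$ by

$$
P'(o,\cdot)=\Big(1-\sum_jw_j\Big)P(o,\cdot)+\sum_jw_j\delta_{z_j},
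$$

where $\sum_jw_j\le1/2$ and $\sum_jw_jV(z_j)<\infty$. This preserves irreducibility, aperiodicity, the petiteness of $C$ and the criterion.

We first show that the sublevel sets of $V$ are petite. Otherwise, choose integers $L_j$ with $R(L_j)\ge4^j$. By (2.11), there are states $z_j\ne o$ with $\sup_jV(z_j)<\infty$ and $\mathbb P_{z_j}(\tau_o>L_j)\ge1/2$. Taking $w_j=2^{-j-1}$ contradicts Lemma 2.8.

If $V$ is bounded, then $\mathsf X$ is petite and there is nothing left to prove. Let $V$ be unbounded. It is enough to find $c>0$ such that, outside $C$,

$$
PV<V,\qquad\text{and}\qquad PV\le V-c\phi(V)\ \text{ wherever }V\ge2V(o).
$$

Indeed, $\mathbf D(c\phi)$ then holds with the petite set $C\cup\{V<2V(o)\}$.

Suppose that no such $c$ exists. Let $c_j=c_*4^{-j}$, with $c_*$ small. For each $j$ there is $x_j\notin C$ such that, with $v_j=V(x_j)$ and $\theta_j=c_j\phi(v_j)/v_j$, one of the following holds:

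- $PV(x_j)\ge v_j$;
- $v_j\ge2V(o)$ and $v_j-PV(x_j)\le\theta_jv_j/2$.

In either case, the number $v_j-\{v_j-PV(x_j)\}/\theta_j$ is at least $\min\{v_j,V(o)\}$. As $V$ is unbounded, this number equals $\nu_j(V)$ for some probability measure $\nu_j$ on $\mathsf X$.

With $t_j=R^{-1}(v_j)$, (2.2) gives $1/\theta_j=R(t_j)/\{c_jr(t_j)\}\ge2+t_j$, provided $c_*$ is small enough. Add a new state $z_j$ with

$$
V(z_j)=v_j,\qquad P'(z_j,\cdot)=(1-\theta_j)\delta_{z_j}+\theta_j\nu_j,
$$

and take $w_j=2^{-j-1}/v_j$. Since $P'V(z_j)=PV(x_j)$, the new kernel satisfies $\Gamma$. For $L_j=\lceil1/\theta_j\rceil$,

$$
\mathbb P'_o(\tau_o\ge L_j)\ge\frac{w_j}4,\qquad R(L_j)\ge\frac{r(t_j)}{K\theta_j}=\frac{v_j}{Kc_j}.
$$

The product of these quantities is unbounded, which contradicts Lemma 2.8. $\square$

The next construction uses states that can be reached at many different times, with a different continuation being critical for each arrival time. Finitely many expectations cannot control all these continuations.

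PROPOSITION 2.10. *If $r$ is not doubling, there is an irreducible, aperiodic and $r$-regular kernel on a countable space that satisfies no criterion sufficient for $r$, in any finite dimension.*

PROOF. *Step 1: the rate.* The function $R_0=R-1$ is log-concave, being the primitive of a log-concave function. Put $\ell=\log R_0$, so that $\ell'$ decreases to zero. The product $t\ell'(t)$ is unbounded on $[1,\infty)$. Otherwise we would have $tr(2t)\le R_0(3t)\le KR_0(t)\le Ktr(t)$ for $t\ge1$.

We claim that, for each $N$, there are arbitrarily large integers $D$ such that $L=2ND$ satisfies

$$
2\ell(L)-\ell(L-D)-\ell(L+D)\ge2.\tag{2.12}
$$

Suppose not, and put $M=2N$. The left-hand side of (2.12) is at least $\frac D2\{\ell'(L-D/2)-\ell'(L+D/2)\}$. So, for all large $D$,

$$
\ell'\big((M-\tfrac12)D\big)-\ell'\big((M+\tfrac12)D\big)\le4/D.
$$

Let $D_0=D$ and $D_{k+1}=\lfloor(1+1/M)D_k\rfloor$. This sequence grows geometrically, and $(M-\frac12)D_{k+1}\le(M+\frac12)D_k$. Summing along it gives $\ell'((M-\frac12)D)\le K/D$ for all large $D$. Then $t\ell'(t)$ is bounded, which proves the claim.

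With $\lambda=\{\ell(L+D)-\ell(L-D)\}/2$, concavity and (2.12) give

$$
R_0(L+kD)\le R_0(L)\,e^{\lambda k-|k|},\qquad k\in\mathbb Z,\ |k|\le N.\tag{2.13}
$$

*Step 2: the chain.* The state space consists of a state $o$ and disjoint blocks indexed by $j\ge1$. For block $j$, take $N=4^j$ and choose $D\ge2$ as in Step 1, with $R_0(ND)\ge1$. The block contains a central state $z$ and the following deterministic paths, for $1\le i,l\le N$.

- Entrance path $i$ leads from $o$ to $z$ in $iD$ steps. It is chosen from $o$ with probability $a_i=Ae^{-\lambda i}$.
- Exit path $l$ leads from $z$ to $o$ in $L-lD$ steps. It is chosen from $z$ with probability $b_l=Be^{\lambda l}$. Its first state after $z$ is denoted by $y_l$.

The constants are fixed by $\sum_lb_l=1$ and $AB=2^{-j}/\{6NR_0(L)\}$. By (2.13),

$$
\sum_ia_i\le\sum_{i,l}a_ib_lR_0\big(L+(i-l)D\big)\le3N\,AB\,R_0(L)=2^{-j-1}.
$$

The blocks are thus entered with total probability at most $1/2$, and we let the chain stay at $o$ otherwise. The chain is irreducible and aperiodic. Since $\mathbb E_o[R_0(\tau_o)]<\infty$, it is $r$-regular.

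*Step 3: the modification.* Suppose that the chain satisfies a sufficient criterion $\Gamma$ of dimension $d$, with function $V$ and set $C$. We may add $o$ to $C$. By (2.11), for all large $j$ the set $C$ contains neither the central state of block $j$ nor any state of its entrance paths. In such a block, consider the polytope

$$
\mathcal K=\Big\{b'\in[0,1]^N:\ \sum_lb'_l=1,\ \sum_lb'_lV(y_l)=PV(z)\Big\}.
$$

It contains $b=(b_l)$, and each of its vertices has at most $d+1$ nonzero coordinates.

Write $b$ as the mean of a random vertex, and let $q_i$ be the probability that the $i$th coordinate of this vertex is nonzero. Then $\sum_iq_i\le d+1$. If $b^{(i)}\in\mathcal K$ maximizes the $i$th coordinate, then $b_i\le q_ib^{(i)}_i$. By the Cauchy–Schwarz inequality,

$$
\sum_i\frac{b_i^{(i)}}{b_i}\ge\sum_i\frac1{q_i}\ge\frac{N^2}{d+1}.
$$

Now give each entrance path $i$ its own copy of $z$, carrying the value $V(z)$, from which the exit path is chosen according to $b^{(i)}$. Do this in all blocks with $j$ large, and discard the states that are no longer reachable. No pair $(V,PV)$ has changed, and what remains of $C$ is petite by (2.11). So the new irreducible aperiodic kernel satisfies $\Gamma$. However, since $a_ib_i=AB$,

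$$
R(L)\,\mathbb P'_o(\tau_o=L)\ge R_0(L)\sum_ia_ib_i^{(i)}\ge R_0(L)\,AB\,\frac{N^2}{d+1}=\frac{2^j}{6(d+1)}.
$$

This contradicts Lemma 2.8. $\square$

We can now state the classification.

THEOREM 2.11. *Let $r\in\mathcal R$.*

(i) *If $r$ is slow, then $r$-regularity is equivalent to $\mathbf D(\phi)$, and $\dim(r)=1$.*

(ii) *If $r$ is doubling but not slow, then $r$-regularity is equivalent to $\mathbf F(r)$, and $\dim(r)=2$. Some $r$-regular kernel satisfies no sufficient criterion of dimension one.*

(iii) *If $r$ is not doubling, then $\dim(r)=\infty$. Some $r$-regular kernel satisfies no sufficient criterion of any finite dimension.*

PROOF. Part (i) follows from Proposition 2.7(i) and Proposition 2.2 of DFMS. Part (ii) follows from Theorem 2.4, Proposition 2.7(ii) and (iii), and Proposition 2.9. Part (iii) is Proposition 2.10. $\square$

REMARK 2. In (ii) and (iii), a single kernel defeats all the criteria concerned. The conclusions therefore persist if the criterion is allowed to depend on the chain, for instance through free constants.

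2.6. *Some usual rate functions.*

*Logarithmic rates.* The choice $s_n=n\log^2n$ shows that the rates $(\log n)^a$ and $\exp\{(\log n)^\theta\}$, $\theta<1$, are slow. For these rates a single drift function loses nothing.

*Polynomial rates.* Let $r(n)\asymp n^q$ with $q>0$. By Theorem 2.4, $\sum_nn^{q-1}\|P^n(x,\cdot)-\pi\|_{TV}$ is finite almost everywhere if and only if $\pi(W^q)<\infty$ for some Foster function $W$.

Here $\phi(v)\asymp v^{q/(q+1)}$, so $\mathbf D(\phi)$ is the condition of Jarner and Roberts. By Proposition 2.7(i), it holds as soon as

$$
\sup_{x\in C}\sum_k\mathbb P_x(\tau_C>k)^{1/(q+1)}<\infty.
$$

This is a bound on $\tau_C$ in the Lorentz space $L^{q+1,1}$, whereas regularity is a bound in $L^{q+1}$. A comparable gap occurs for sublinear elliptic equations [Quinn and Verbitsky (2018)]. By Hölder's inequality, regularity at rate $n^q(\log n)^{q+\eta}$ implies $\mathbf D(\phi)$, for any $\eta>0$. Section 3.1 shows that the exponent $q$ of the logarithm cannot be lowered.

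*Subexponential rates.* Fix $\beta\in(0,1)$. For $c>0$, let $\phi_c$ be a positive, concave, nondecreasing and differentiable function equal to $cv(\log v)^{1-1/\beta}$ for large $v$. The associated rate satisfies $\log r(n)\sim(cn/\beta)^\beta$. No finite criterion is exact for this rate, but one function always certifies a fixed fraction of the true exponent, namely

$$
\kappa=\beta^\beta(1-\beta)^{1-\beta}\in[1/2,1).
$$

THEOREM 2.12. *If (1.1) holds with $f=1$ and $r(n)=e^{an^\beta}$, then $\mathbf D(\phi_c)$ holds whenever $(c/\beta)^\beta<\kappa a$. In particular, $P$ converges at rate $e^{an^\beta}$ for some $a>0$ if and only if $\mathbf D(\phi_c)$ holds for some $c>0$.*

PROOF. Choose $a'<a$ and $\eta>0$ with $\{(1+\eta)c/\beta\}^\beta<\kappa a'$. Apply Proposition 2.1 to the rate $\exp\{a'(1+t)^\beta\}$. It gives a petite set on which $p_k\le q_k:=K_0e^{-a'k^\beta}$, for some constant $K_0$.

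For large $k$, let $M_k=K_0e^{-\beta a'k^\beta}$. Then

$$
\frac{M_k-M_{k+1}}{M_{k+1}}\sim\beta^2a'k^{\beta-1},\qquad\frac{q_k\,\phi_c(1+M_{k+1}/q_k)}{M_{k+1}}\sim c\{(1-\beta)a'\}^{1-1/\beta}k^{\beta-1}.
$$

By the choice of $a'$ and $\eta$, (2.10) holds for large $k$ with $q_k$ in place of $p_k$. Define the remaining $M_k$ by equality in that recursion. Monotonicity in $p$ allows us to apply Lemma 2.6. The converse implication is Proposition 2.5 of DFMS. $\square$

**3. Applications.** We first show that the losses found in Section 2.6 do occur. We then use Theorem 2.4 to characterize the doubling rates of a sampling algorithm.

3.1. *Backward recurrence time chain.*

*Polynomial rates.* Let $p_n\asymp(n\log n)^{-(q+1)}$. The chain is regular at rate $n^q(\log n)^{q-\eta}$ for every $\eta>0$, and in particular at rate $n^q$. Yet $\sum_np_n^{1/(q+1)}=\infty$. By Proposition 2.7(ii), the inequality

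$$
PV+cV^{q/(q+1)}\le V+b\mathbf 1_C
$$

has no solution with $c>0$ and $C$ petite.

Run this chain at the jump times of a unit-rate Poisson process. The generator is $P-I$, so the drift inequality is unchanged, and so is the finiteness of polynomial moments of return times. With $q=1$ and $\phi(v)=\sqrt v$, the process satisfies the equivalent conditions (C1) and (C2) of Bernou (2020), but not the drift condition (C3). His first question therefore has a negative answer. Section 2.6 gives the weaker converses that he asks about, in discrete time.

*Subexponential rates.* The constant $\kappa$ in Theorem 2.12 cannot be increased.

PROPOSITION 3.1. *Suppose that $\log(p_n/p_{n+1})\sim a\beta n^{\beta-1}$. Then (1.1) holds with $f=1$ and $r(n)=e^{a'n^\beta}$ for every $a'<a$, but $\mathbf D(\phi_c)$ fails whenever $(c/\beta)^\beta>\kappa a$.*

PROOF. The first assertion follows from Theorem 1.1. For the second, suppose that $\mathbf D(\phi_c)$ holds, and choose $a_1>a$ with $(c/\beta)^\beta>\kappa a_1$.

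Since $p_{n+1}/p_n\to1$, petite sets are finite and $V(n)\ge\phi_c(1)\mathbb E_n[\sigma_C]\to\infty$. For large $n$, the drift inequality implies that $L_n=\log V(n)$ satisfies

$$
L_{n+1}\le L_n+a_1\beta n^{\beta-1}-cL_n^{1-1/\beta}.
$$

The maximum of $(1-z)^\beta z^{1-\beta}$ on $[0,1]$ is $\kappa$. Hence the function $c(a_1z)^{1-1/\beta}-a_1\beta(1-z)$ is positive for $z>0$. It tends to infinity at both ends of this range, so it is bounded below by some $\eta>0$. Taking $z=L_n/(a_1n^\beta)$ gives

$$
L_{n+1}\le(1+\beta/n)L_n-\eta n^{\beta-1}.
$$

Divide by $\prod_{k\le n}(1+\beta/k)\asymp n^\beta$ and sum over $n$. The divergence of $\sum1/n$ forces $L_n<0$ for large $n$, which is impossible. $\square$

REMARK 3. Section 3.1 of DFMS states that their condition recovers every exponent below the true one for this chain. Proposition 3.1 shows that this is not so. In their notation, the bound $c<\theta^{1/\beta}\beta\delta$ lacks a factor $\gamma^{1/\beta-1}$. Restoring it and optimizing under $\delta<1-\gamma$ gives the fraction $\kappa$. Their general theorems are unaffected.

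3.2. *Symmetric random walk Hastings–Metropolis algorithm.* Let the target have a positive continuous density $\pi$ on $\mathbb R^d$, of class $C^2$ outside a ball, and put $g=\nabla\log\pi$. Let the proposal density be spherically symmetric, compactly supported and bounded below near the origin. The kernel is then $\psi$-irreducible and aperiodic, and bounded sets are petite [Roberts and Tweedie (1996), Theorem 2.2].

THEOREM 3.2. *Assume that, as $|x|\to\infty$,*

$$
|g(x)|=O(1/|x|),\qquad|\nabla g(x)|=o(1/|x|),\qquad\limsup\,\langle x,g(x)\rangle<-d.
$$

*For every doubling $r\in\mathcal R$, the algorithm is $r$-regular if and only if $\int r(|x|^2)\pi(x)\,dx<\infty$.*

PROOF. Let $\sigma^2I$ be the covariance of the proposal. Uniformly over proposed increments $y$, the acceptance probability is $1+\min\{0,\langle g(x),y\rangle\}+o(1/|x|)$. By symmetry,

$$
\mathbb E_x[\Phi_1-x]=\tfrac12\sigma^2g(x)+o(1/|x|),\qquad\mathbb E_x[|\Phi_1-x|^2]=d\sigma^2+o(1).
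$$

The drift of $|x|^2$ is thus $\sigma^2\{d+\langle x,g(x)\rangle\}+o(1)$, and a multiple of $|x|^2$ is a Foster function. Sufficiency follows from Theorem 2.4(iv).

Conversely, start the chain at $x$ with $|x|$ large. Until it leaves the ball of radius $|x|/2$ about $x$, the drift of $|\Phi_n-x|^2$ is bounded by a constant independent of $x$. By optional stopping, the mean exit time is at least $|x|^2/K$, and so is the mean hitting time of the unit ball. By Theorem 11.3.11 of MT, every Foster function satisfies $W(x)\ge|x|^2/K-K$. Necessity follows from Theorem 2.4(iv) and doubling. $\square$

For polynomial rates, Jarner and Tweedie (2003) obtained necessary moment conditions of this kind, and Jarner and Roberts (2007) obtained rates for targets with polynomial tails. In Theorem 3.2 the pointwise assumptions are the same for all rates, and the rate enters only through one integral of the target.
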